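# Harnack's inequality for doubly nonlinear fast diffusion without a supremum condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study nonnegative solutions of $\partial_t u^q=\operatorname{div}A(x,t,u,Du)$ in the whole supercritical fast diffusion range, assuming only coercivity and growth of $A$. The known Harnack inequalities for this class require the solution to exist for a time dictated by its supremum on a ball, which is the quantity to be estimated. We remove this hypothesis by proving a two-point Harnack inequality on arbitrary cylinders. We also prove a sharp weak Harnack inequality for supersolutions without any comparison principle, and we determine every nonnegative solution of the Cauchy problem, up to a universal factor, from its initial trace.

## 1. Introduction

We consider nonnegative weak solutions of

$$\partial_t u^q-\operatorname{div}A(x,t,u,Du)=0,\qquad x\in\Omega\subset\mathbb R^N,\tag{1.1}$$

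where $A$ is a Carathéodory vector field with

$$A(x,t,u,\xi)\cdot\xi\ge C_0|\xi|^p,\qquad |A(x,t,u,\xi)|\le C_1|\xi|^{p-1}.\tag{1.2}$$

Throughout, $N\ge1$ and

$$0<p-1<q<\frac{N(p-1)}{(N-p)_+}.\tag{1.3}$$

Equivalently, $p>1$ and

$$d:=q+1-p>0,\qquad \lambda:=pq-Nd>0 .$$

Constants $c,C$ depend only on the *data* $N,p,q,C_0,C_1$. We write $B_\rho(x)$ for balls and $K_\rho(x)=x+(-\rho,\rho)^N$ for cubes.

### Previous results

Vespri and Vestberg [VV, Theorem 9.5] proved an intrinsic Harnack inequality in the part of (1.3) where $p<2$ and $q<1$. Their unknown is $u^q$, and their exponent $m$ is given by $3-m-p=d/q$. They assume that the domain contains $B_{34\rho}\times[-T,T]$ with

$$T\ge4\rho^p\sup_{B_{2\rho}}u(\cdot,0)^d .$$

Earlier results are in [DK, DGV1, DGV2, FSV].

To our knowledge, the strongest results so far are due to Bögelein, Duzaar, Gianazza, Liao and Scheven [BDGLS]. They cover the whole range (1.3), which is optimal. For $u_0=u(x_0,t_0)>0$, their Theorem 1.10 gives

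$$C^{-1}u_0\le u\le Cu_0\quad\text{in }K_\rho(x_0)\times(t_0-\sigma u_0^d\rho^p,\,t_0+\sigma u_0^d\rho^p),$$

provided that the domain contains

$$K_{8\rho}(x_0)\times\big(t_0-\mathcal M^d(8\rho)^p,\ t_0+\mathcal M^d(8\rho)^p\big),\qquad \mathcal M=\sup_{K_\rho(x_0)}u(\cdot,t_0).\tag{1.4}$$

So the supremum must already be under control before the inequality can be used to bound it. For the model equation $\partial_tu^q=\Delta_pu$, their Theorem 1.11 replaces $\mathcal M$ by a multiple of $u_0$. That proof uses a comparison principle, which (1.2) does not provide. The recent nonlocal analogue [CDS] also relies on comparison in the fast diffusion range.

Two questions have been left open, already for $q=1$.

1. Can the supremum condition be removed? The survey of Düzgün, Mosconi and Vespri [DMV, after Theorem 4.3] says that it "seems technical, however no proof is known at the moment without it".
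2. Does the weak Harnack inequality for supersolutions hold under (1.2) alone? Gianazza, Liao and Lukkari [GLL, Section 3] prove it using comparison and state the general case as an open problem.

### New results

We answer both questions affirmatively in the whole range (1.3). In the main theorem, no relation is assumed between the cylinder and the solution.

**Theorem 1 (two-point Harnack inequality).** *Let $u\ge0$ be a solution in $B_{2R}\times(0,T]$. Then for all $(x,t),(y,s)\in B_R\times[T/2,T]$,*

$$\min\left\{u(y,s),\ \Big(\frac{T}{|x-y|^p}\Big)^{1/d}\right\}\le C\left[u(x,t)+\Big(\frac{|t-s|}{R^p}\Big)^{1/d}\right].\tag{1.5}$$

*For $x=y$ the left-hand side is $u(y,s)$.*

**Corollary 2 (intrinsic Harnack inequality).** *There are $\Gamma,C>1$ and $\sigma\in(0,1)$, depending only on the data, with the following property. Let $u\ge0$ be a solution in $\Omega\times I$, where $I$ is an interval. Let $u_0=u(x_0,t_0)>0$ and $\theta=u_0^d\rho^p$. If*

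$$B_{2\rho}(x_0)\times(t_0-\Gamma\theta,t_0]\subset\Omega\times I,$$

*then*

$$C^{-1}u_0\le u(x,t)\le Cu_0\qquad\text{for all }x\in B_\rho(x_0)\text{ and }t\in I\text{ with }|t-t_0|\le\sigma\theta .$$

Theorem 1 also implies the earlier theorems that assume a supremum condition; see the end of Section 6.

**Theorem 3 (weak Harnack inequality).** *There is $c_0\in(0,1)$, depending only on the data, with the following property. Let $u\ge0$ be a supersolution in $K_{16\rho}(x_0)\times[s,T]$, and put*

$$\bar u=\Big(\frac1{|K_\rho|}\int_{K_\rho(x_0)}u^q(x,s)\,dx\Big)^{1/q}.$$

*Then*

$$u(x,t)\ge c_0\Big(\frac{t-s}{\rho^p}\Big)^{1/d}\tag{1.6}$$

*for a.e. $(x,t)\in K_{4\rho}(x_0)\times(s,T]$ with $t-s\le c_0\bar u^d\rho^p$. If $u$ is continuous, this holds at every such point.*

For $t-s$ between $\frac12c_0\bar u^d\rho^p$ and $c_0\bar u^d\rho^p$, this gives $u\ge c\,\bar u$, the estimate asked for in [GLL]. But (1.6) also holds at all earlier times, however large and concentrated the initial mass is. This is what removes $\mathcal M$.

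**Theorem 4 (two-sided pointwise estimate).** *Let $0<R\le\infty$, and let $u\ge0$ be a solution in $B_R(x)\times(0,T]$. For $0<\rho<R$ put*

$$M(\rho)=\liminf_{s\downarrow0}\int_{B_\rho(x)}u^q(y,s)\,dy\in[0,\infty],$$

*and define*

$$P(x,t)=\sup_{0<\rho<R}\ \min\left\{\Big(\frac{M(\rho)^p}{t^N}\Big)^{1/\lambda},\ \Big(\frac t{\rho^p}\Big)^{1/d}\right\},\qquad E(t)=\Big(\frac t{R^p}\Big)^{1/d}.$$

*Then for $0<t\le T$,*

$$u(x,t)\le C\big(P(x,t)+E(t)\big),\qquad P(x,t)\le C\big(u(x,t)+E(t)\big).$$

*In particular, $C^{-1}P\le u\le CP$ for every nonnegative solution in $\mathbb R^N\times(0,T]$.*

*Suppose that $u$ has a Radon measure $\mu$ as initial trace, meaning that $u^q(\cdot,s)\to\mu$ against compactly supported continuous functions as $s\downarrow 0$. Then the same estimates hold with $M(\rho)=\mu(B_\rho(x))$.*

**Corollary 5.** *Let $u\ge0$ be a solution in $\mathbb R^N\times(0,T]$ whose initial trace is a Radon measure $\mu$.*

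*(a) Let $v\ge0$ solve a possibly different equation with the same data, with Radon initial trace $\mu'\ge\mu$. Then $u\le Cv$ in $\mathbb R^N\times(0,T]$.*

*(b) If $\mu=M\delta_0$, then $u$ is comparable to $\min\{(M^pt^{-N})^{1/\lambda},(t|x|^{-p})^{1/d}\}$.*

*(c) Let $\mu\neq0$ and $0<t\le T$. Then $\liminf_{|x|\to\infty}|x|^{p/d}u(x,t)\ge ct^{1/d}$. The corresponding upper limit is finite if and only if $\mu(\mathbb R^N\setminus B_r)=O(r^{-\lambda/d})$ as $r\to\infty$.*

Parts (b) and (c) have predecessors in special cases. Bounds for fundamental solutions of $p$-Laplace type equations are in [RVV]. For model equations, the tail criterion in (c) is due to Bonforte, Simonov and Stan [BS, BSS]. Lower bounds like (1.6) near strong singularities of the model fast diffusion equation appear in [CV]. Theorem 4 covers all initial traces and all equations of the class, with no condition at infinity.

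### Method

The new ingredient is Proposition 7. It says that if the mass of a supersolution *below one fixed level* is at most $1$ at a suitable time, then its *whole* initial mass, on a smaller cube, is at most $2$.

We prove it by stepping backward in time while raising the truncation level. The condition $\lambda>0$ makes the mass gained in these steps summable. The iteration over levels is in the spirit of De Giorgi, and the use of a high power of the cutoff in mass estimates goes back to Herrero and Pierre [HP].

## 2. Conventions and two quoted results

A function $u\ge0$ is a *supersolution* in $\Omega\times I$ if

$$u\in C(I;L^{q+1}_{\rm loc}(\Omega))\cap L^p_{\rm loc}(I;W^{1,p}_{\rm loc}(\Omega))$$

and

$$\iint\big(-u^q\partial_t\varphi+A(x,t,u,Du)\cdot D\varphi\big)\,dx\,dt\ge0$$

for all smooth $\varphi\ge0$ compactly supported in the interior of $\Omega\times I$. It is a *solution* if equality holds.

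As in [BDGLS], pointwise statements are made for continuous solutions. For the continuity of weak solutions in the range (1.3), see [VV] and the account in [CHKL, Section 1].

The class of equations is invariant under translations and under the scaling

$$v(x,t)=k^{-1}u(x_0+\rho x,\ s+k^d\rho^pt).\tag{2.1}$$

Indeed, the new vector field is $(\rho/k)^{p-1}A(x_0+\rho x,s+k^d\rho^pt,kv,k\xi/\rho)$, which satisfies (1.2) with the same constants.

We use two known results. Both hold under (1.2) and (1.3), and neither involves a condition like (1.4). In the range treated in [VV], they correspond to Theorem 6.4 and Lemma 9.4 there.

**(E) Expansion of positivity** [BDGLS, Proposition 1.8]. *For each $\alpha\in(0,1)$ there are $\delta,\eta\in(0,1)$, depending only on $\alpha$ and the data, with the following property. If $u\ge0$ is a supersolution, $h>0$, and*

$$|\{u(\cdot,t_1)\ge h\}\cap K_\rho(x_0)|\ge\alpha|K_\rho|,$$

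*then*

$$u\ge\eta h\quad\text{a.e. in }K_{2\rho}(x_0)\times\big(t_1+\tfrac12\delta h^d\rho^p,\ t_1+\delta h^d\rho^p\big],$$

*provided $K_{8\rho}(x_0)\times(t_1,t_1+\delta h^d\rho^p]$ lies in the domain.*

**(S) Smoothing estimate** [BDGLS, Theorem 1.13]. *If $u\ge0$ is a solution in a domain containing $K_\rho(x_0)\times[t_1-\tau,t_1]$, then*

$$\sup_{K_{\rho/2}(x_0)\times(t_1-\tau/2,\,t_1]}u\le C\tau^{-N/\lambda}\Big(\inf_{t_1-\tau\le t\le t_1}\int_{K_\rho(x_0)}u^q(x,t)\,dx\Big)^{p/\lambda}+C\Big(\frac\tau{\rho^p}\Big)^{1/d}.$$

## 3. An energy inequality for the truncated mass

We first fix parameters depending only on $N,p,q$. By (1.3) we can choose $\kappa$ with

$$1<\frac q{p-1}<\kappa<\frac N{(N-p)_+}.$$

The Sobolev inequality then gives

$$\int_{K_2}|f|^{p\kappa}\,dx\le C\Big(\int_{K_2}|Df|^p\,dx\Big)^{\kappa},\qquad f\in W^{1,p}_0(K_2).\tag{3.1}$$

Choose $\varepsilon\in(0,1)$ so small that, with $a:=2p\varepsilon$,

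$$\gamma_0:=(p-1-a)\kappa-q>0.\tag{3.2}$$

Put $\ell=pq/d$, so that $\ell-p=\ell(p-1)/q>0$.

For $k>0$ write $w=\min\{u/k,1\}$ and define

$$G_k(u)=\int_0^uqz^{q-1}\big(1-(z/k)^\varepsilon\big)_+\,dz=k^q\Big(w^q-\frac q{q+\varepsilon}w^{q+\varepsilon}\Big).$$

Then

$$\frac{\varepsilon}{q+\varepsilon}\min\{u,k\}^q\le G_k(u)\le\min\{u,k\}^q,\qquad G_k(u)\uparrow u^q\ \text{ as }k\uparrow\infty .\tag{3.3}$$

For $\Lambda\ge1$ we also have

$$G_{\Lambda k}(u)-G_k(u)\le\Lambda^qk^qw^{q+\varepsilon}.\tag{3.4}$$

Indeed, if $u\le k$, use $G_{\Lambda k}(u)\le u^q=k^qw^q$. If $u>k$, use $w=1$ and $G_{\Lambda k}(u)\le(\Lambda k)^q$.

**Lemma 6.** *Let $u\ge0$ be a supersolution in $\Omega\times[t_1,t_2]$. Let $\zeta:\Omega\to[0,1]$ be Lipschitz with compact support, let $k>0$, and put $f=w^{(p-1+\varepsilon)/p}\zeta^{\ell/p}$. Then $f\in L^p(t_1,t_2;W_0^{1,p}(\Omega))$ and*

$$\begin{aligned}&\int G_k(u(\cdot,t_1))\zeta^\ell\,dx+c\,k^{p-1}\int_{t_1}^{t_2}\!\!\int|Df|^p\,dx\,dt\\&\qquad\le\int G_k(u(\cdot,t_2))\zeta^\ell\,dx+Ck^{p-1}\int_{t_1}^{t_2}\!\!\int w^{(1-\varepsilon)(p-1)}\zeta^{\ell-p}|D\zeta|^p\,dx\,dt .\end{aligned}\tag{3.5}$$

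*Proof.* Write $A$ for $A(x,t,u,Du)$. Let $g:[0,\infty)\to[0,1]$ be Lipschitz and nonincreasing, and put $G(v)=\int_0^vqz^{q-1}g(z)\,dz$. By monotonicity of $g$,

$$g(v)(v^q-z^q)\le G(v)-G(z)\qquad\text{for all }v,z\ge0.\tag{3.6}$$

Take $0\le\chi\in C_c^\infty(t_1,t_2)$ and set

$$\psi=g(u)\zeta^\ell\chi,\qquad \varphi(\cdot,t)=\frac1h\int_t^{t+h}\psi(\cdot,t')\,dt' .$$

For small $h>0$, the function $\varphi$ is nonnegative and compactly supported, with $\partial_t\varphi\in L^\infty$ and $D\varphi\in L^p$. It is therefore an admissible test function, by mollification. Using (3.6),

$$\begin{aligned}0&\le\iint\frac{u^q(t)-u^q(t-h)}h\,\psi+\iint A\cdot D\varphi\\&\le\iint\frac{G(u(t))-G(u(t-h))}h\,\zeta^\ell\chi+\iint A\cdot D\varphi .\end{aligned}$$

Let $h\to0$, and then let $\chi$ increase to the indicator of $(t_1,t_2)$. By continuity in time,

$$\int G(u)\zeta^\ell\,dx\,\Big|_{t_1}^{t_2}\ \ge\ -\int_{t_1}^{t_2}\!\!\int A\cdot D\big(g(u)\zeta^\ell\big)\,dx\,dt.\tag{3.7}$$

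For $\nu\in(0,k)$ choose $g(z)=\big(1-((z+\nu)/k)^\varepsilon\big)_+$. Then $g(u)=1-w_\nu^\varepsilon$, where $w_\nu=\min\{(u+\nu)/k,1\}$. On $\{w_\nu<1\}$ we have $Du=kDw_\nu$. Almost everywhere on the complement, $g(u)$ and $Dw_\nu$ vanish. By (1.2) and Young's inequality,

$$\begin{aligned}-k^{1-p}A\cdot D\big(g(u)\zeta^\ell\big)&\ge\varepsilon C_0w_\nu^{\varepsilon-1}|Dw_\nu|^p\zeta^\ell-\ell C_1|Dw_\nu|^{p-1}\zeta^{\ell-1}|D\zeta|\\&\ge\tfrac12\varepsilon C_0w_\nu^{\varepsilon-1}|Dw_\nu|^p\zeta^\ell-Cw_\nu^{(1-\varepsilon)(p-1)}\zeta^{\ell-p}|D\zeta|^p .\end{aligned}$$

Since $w_\nu\le1$, the function $f_\nu=w_\nu^{(p-1+\varepsilon)/p}\zeta^{\ell/p}$ satisfies

$$|Df_\nu|^p\le Cw_\nu^{\varepsilon-1}|Dw_\nu|^p\zeta^\ell+Cw_\nu^{(1-\varepsilon)(p-1)}\zeta^{\ell-p}|D\zeta|^p .$$

Insert these two estimates into (3.7) and let $\nu\downarrow0$. The gradient term passes to the limit by weak lower semicontinuity, and the other terms by dominated convergence. ∎

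## 4. The truncated mass controls the whole earlier mass

**Proposition 7.** *There are $k_0\ge1$ and $\tau_0\in(0,1]$, depending only on the data, with the following property. Let $t_0\in[\tau_0/2,\tau_0]$, and let $u\ge0$ be a supersolution in $K_2\times[0,t_0]$. Then*

$$\int_{K_2}\min\{u(x,t_0),k_0\}^q\,dx\le1\qquad\Longrightarrow\qquad\int_{K_1}u^q(x,0)\,dx\le2 .$$

*Proof.* The number $k_0$ will be chosen large. All constants $c,C,C_2,C_3$ below are independent of $k_0$ and $j$. For $j\ge0$ set

$$k_j=2^{j/a}k_0,\qquad\tau_j=k_j^{-a}=2^{-j}\tau_0,\qquad r_j=1+\sum_{i\ge j}k_i^{-\varepsilon}.$$

For large $k_0$ we have $r_0<2$. Choose Lipschitz functions $0\le\zeta_j\le1$ with

$$\zeta_j=1\text{ on }K_{r_{j+1}},\qquad\zeta_j=0\text{ outside }K_{r_j},\qquad|D\zeta_j|\le k_j^{\varepsilon}.$$

Define the continuous functions

$$Y_j(t)=\int G_{k_j}(u(x,t))\,\zeta_j^\ell\,dx .$$

**Claim.** *There are $\gamma,C_2>0$, depending only on the data, such that the following holds for all large $k_0$. If $t_j\in[\tau_j/2,\tau_j]$, $t_j\le t_0$ and $Y_j(t_j)\le2$, then there is $t_{j+1}\in[\tau_{j+1}/2,\tau_{j+1}]$ with*

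$$Y_{j+1}(t_{j+1})\le Y_j(t_j)+C_2k_j^{-\gamma}.\tag{4.1}$$

To prove the claim, write $k=k_j$, $\zeta=\zeta_j$ and $K'=K_{r_{j+1}}$. Let $w$ and $f$ be as in Lemma 6.

*Step 1: going backward in time at a fixed level.* Let $S=\max_{[0,t_j]}Y_j$, which is finite. Since $\ell-p=\ell(p-1)/q$, $\zeta\le1$ and $p-1<q$,

$$\begin{aligned}k^{p-1}w^{(1-\varepsilon)(p-1)}\zeta^{\ell-p}&\le k^{\varepsilon(p-1)}\big((kw)^q\zeta^\ell\big)^{(1-\varepsilon)(p-1)/q}\\&\le k^{\varepsilon(p-1)}\big(1+(kw)^q\zeta^\ell\big).\end{aligned}$$

By (3.3), on any subinterval of $[0,t_j]$ the last term of (3.5) is therefore at most

$$Ck^{\varepsilon(p-1)}\,k^{\varepsilon p}\,k^{-a}(1+S)=Ck^{-\varepsilon}(1+S).$$

Hence, for all $t\in[0,t_j]$,

$$Y_j(t)+c\,k^{p-1}\int_t^{t_j}\!\!\int|Df|^p\le Y_j(t_j)+C_3k^{-\varepsilon}(1+S).$$

Require $C_3k_0^{-\varepsilon}\le\frac14$. Taking the maximum over $t$ gives $S\le2+\frac14(1+S)$, so $S\le3$. Consequently

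$$Y_j(t)\le Y_j(t_j)+4C_3k^{-\varepsilon}\ \text{ on }[0,t_j],\qquad\int_0^{t_j}\!\!\int|Df|^p\le Ck^{1-p}.\tag{4.2}$$

*Step 2: a time at which little mass lies near the level $k$.* The interval $[\tau_{j+1}/2,\tau_{j+1}]$ lies in $[0,t_j]$ and has length $k^{-a}/4$. By (4.2), it contains a time $t_{j+1}$ such that $f(\cdot,t_{j+1})\in W^{1,p}_0(K_2)$ and

$$\int|Df(x,t_{j+1})|^p\,dx\le Ck^{-(p-1-a)} .$$

Put $\bar q=(p-1+\varepsilon)\kappa$, so that $\bar q>q+\varepsilon$. At time $t_{j+1}$ we have

$$\int_{K'}w^{\bar q}\,dx\le Ck^{-q-\gamma_0},\qquad\int_{K'}w^q\,dx\le Ck^{-q}.$$

The first bound follows from (3.1) and (3.2), and the second from $S\le3$ and (3.3).

Define $\vartheta\in(0,1)$ by $q+\varepsilon=(1-\vartheta)q+\vartheta\bar q$. Hölder's inequality gives

$$k^q\int_{K'}w^{q+\varepsilon}(x,t_{j+1})\,dx\le Ck^{-\vartheta\gamma_0}.\tag{4.3}$$

*Step 3: raising the level.* We have $\zeta_{j+1}\le\mathbf 1_{K'}\le\zeta_j$. Applying (3.4) with $\Lambda=2^{1/a}$, and then (4.2) and (4.3), we obtain

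$$\begin{aligned}Y_{j+1}(t_{j+1})&\le Y_j(t_{j+1})+2^{q/a}k^q\int_{K'}w^{q+\varepsilon}(x,t_{j+1})\,dx\\&\le Y_j(t_j)+4C_3k^{-\varepsilon}+Ck^{-\vartheta\gamma_0}.\end{aligned}$$

This proves the claim with $\gamma=\min\{\varepsilon,\vartheta\gamma_0\}$.

*Conclusion.* Fix $k_0$ so large that, in addition, $C_2\sum_{j\ge0}k_j^{-\gamma}\le1$. This also fixes $\tau_0=k_0^{-a}$.

The hypothesis and (3.3) give $Y_0(t_0)\le1$. By induction, the claim produces times $t_j\downarrow0$ with

$$Y_j(t_j)\le1+C_2\sum_{i<j}k_i^{-\gamma}\le2 .$$

Since $G_k$ increases with $k$, it follows that

$$\int_{K_1}G_{k_i}(u(x,t_j))\,dx\le2\qquad\text{for }i\le j .$$

Let $j\to\infty$, using continuity in time. Then let $i\to\infty$, using monotone convergence. ∎

## 5. Proof of Theorem 3

*The normalized case.* Let $v\ge0$ be a supersolution in $K_{16}\times[0,\tau_0]$ with $\int_{K_1}v^q(x,0)\,dx>2$. By Proposition 7, for every $t\in[\tau_0/2,\tau_0]$ and every $h>0$,

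$$1<\int_{K_2}\min\{v(x,t),k_0\}^q\,dx\le h^q|K_2|+k_0^q\,|\{v(\cdot,t)\ge h\}\cap K_2| .$$

Put $\alpha=(2k_0^q|K_2|)^{-1}$, and let $\delta,\eta$ be the constants of (E) for this $\alpha$. Fix $h>0$, depending only on the data, with

$$h^q|K_2|\le\tfrac12,\qquad\omega:=\delta h^d2^p\le\tau_0/2 .$$

Then $|\{v(\cdot,\tau_0-\omega)\ge h\}\cap K_2|\ge\alpha|K_2|$. By (E) with radius $2$,

$$v\ge\eta h\quad\text{a.e. in }K_4\times(\tau_0-\omega/2,\tau_0).\tag{5.1}$$

*Scaling.* Let $u$ be as in the theorem. We may assume $\bar u>0$. Take

$$0<\tau<\min\{T-s,\ \tau_0\bar u^d\rho^p\},\qquad k=\Big(\frac{\tau}{\tau_0\rho^p}\Big)^{1/d},$$

so that $k<\bar u$. The function $v$ in (2.1) is a supersolution in $K_{16}\times[0,\tau_0]$, and

$$\int_{K_1}v^q(x,0)\,dx=2^N(\bar u/k)^q>2 .$$

By (5.1) and $\tau_0\le1$,

$$u(x,t)\ge\eta hk\ge\eta h\Big(\frac{t-s}{\rho^p}\Big)^{1/d}$$

for a.e. $(x,t)$ with $x\in K_{4\rho}(x_0)$ and $\big(1-\frac{\omega}{2\tau_0}\big)\tau<t-s<\tau$.

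Let $\tau$ run through the admissible rational numbers. This proves the theorem with $c_0=\min\{\tau_0,\eta h\}$. ∎

## 6. Proofs of Theorem 1 and Corollary 2

**Proof of Theorem 1.** Put $r=R/(32\sqrt N)$, so that $K_{16r}(x)\Subset B_{2R}$ for every $x\in B_R$.

*Step 1: the case $|x-y|<r/2$.* Take any

$$k>c_0^{-1}u(x,t)+\big(|t-s|/r^p\big)^{1/d},\tag{6.1}$$

and define

$$\tau=\min\{k^dr^p,\ T/4\},\qquad\rho=(\tau/k^d)^{1/p}\le r,\qquad t_*=\min\{s,t\}-\tau\ge T/4 .$$

Since $|t-s|\le\min\{k^dr^p,T/2\}\le2\tau$, both $t-t_*$ and $s-t_*$ lie in $[\tau,3\tau]$.

By (6.1),

$$u(x,t)<c_0k\le c_0\big((t-t_*)/\rho^p\big)^{1/d}.$$

So (1.6) fails at $(x,t)$ for the cylinder $K_{16\rho}(x)\times[t_*,t]$. By Theorem 3, the mean $\bar u$ over $K_\rho(x)$ at time $t_*$ must satisfy

$$c_0\bar u^d\rho^p<t-t_*\le3k^d\rho^p .$$

In other words,

$$\int_{K_\rho(x)}u^q(z,t_*)\,dz\le C\rho^Nk^q .$$

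If $|x-y|<\rho/2$, apply (S) on $K_\rho(x)\times[t_*,s]$. Since $\lambda=pq-Nd$,

$$u(y,s)\le C(k^d\rho^p)^{-N/\lambda}(\rho^Nk^q)^{p/\lambda}+Ck\le Ck .$$

If $|x-y|\ge\rho/2$, then $\rho<r$. This forces $\tau=T/4$, and hence $T/|x-y|^p\le2^{p+2}k^d$.

In both cases the left-hand side of (1.5) is at most $Ck$. Letting $k$ decrease to the right-hand side of (6.1) proves (1.5) when $|x-y|<r/2$. We may take $C\ge1$.

*Step 2: arbitrary $x\ne y$ in $B_R$.* Fix $n=n(N)$ with $2R/n<r/2$. Divide the segment from $x$ to $y$ into equal parts by points $x=x_0,x_1,\dots,x_n=y$. Put

$$H=\big(T/|x-y|^p\big)^{1/d},\qquad m_i=\min\{u(x_i,t),H\}.$$

Step 1 with equal times gives $m_{i+1}\le Cu(x_i,t)$. Since also $m_{i+1}\le H$, we get $m_{i+1}\le Cm_i$. Therefore

$$\min\{u(y,t),H\}\le C^nu(x,t).$$

Step 1 with equal spatial points gives

$$u(y,s)\le Cu(y,t)+C\big(|t-s|/R^p\big)^{1/d}.$$

These two inequalities imply (1.5). ∎

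**Proof of Corollary 2.** Let $C_H\ge1$ be the constant in Theorem 1, and set

$$\Gamma=\max\{2,(3C_H)^d\},\qquad\sigma=(2C_H)^{-d}.$$

Given $(x,t)$ as in the statement, apply Theorem 1 on

$$B_{2\rho}(x_0)\times(t_0-\Gamma\theta,\max\{t,t_0\}].$$

This cylinder has length $T\ge\Gamma\theta\ge2|t-t_0|$, so both $t$ and $t_0$ lie in its upper half. Moreover,

$$\big(T/|x-x_0|^p\big)^{1/d}\ge3C_Hu_0,\qquad\big(|t-t_0|/\rho^p\big)^{1/d}\le\frac{u_0}{2C_H}.$$

Using (1.5) in both directions gives

$$\min\{u(x,t),3C_Hu_0\}\le2C_Hu_0,\qquad u_0\le C_Hu(x,t)+\tfrac12u_0 .$$

Hence $u_0/(2C_H)\le u(x,t)\le2C_Hu_0$. ∎

**Recovering the earlier theorems.** Suppose the domain contains $B_{2\rho}(x_0)\times(t_0-\mathcal M^d\rho^p,t_0]$, where $\mathcal M=\sup_{B_\rho(x_0)}u(\cdot,t_0)$. Apply (1.5) at time $t_0$ to $x_0$ and $x\in B_\rho(x_0)$, in both orders. The second entry of the minimum is at least $\mathcal M$, so $u(x,t_0)$ is comparable to $u_0$.

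Then (1.5) with equal spatial points extends this to $|t-t_0|\le\sigma u_0^d\rho^p$ for small $\sigma$. The proofs in this section work equally well with cubes in place of balls. Thus Theorem 1 contains [VV, Theorem 9.5] and [BDGLS, Theorems 1.10 and 1.11].

## 7. Proofs of Theorem 4 and Corollary 5

**Proof of Theorem 4.** Both choices of $M$ satisfy

$$\liminf_{s\downarrow0}\int_{B_{\rho/2}(x)}u^q(y,s)\,dy\le M(\rho)\le\liminf_{s\downarrow0}\int_{B_\rho(x)}u^q(y,s)\,dy,\tag{7.1}$$

and this is the only property of $M$ that we use. Fix $t$, and write $P=P(x,t)$ and $E=E(t)$. For $k>0$ put $\rho_k=(t/k^d)^{1/p}$. Then

$$(t/\rho_k^p)^{1/d}=k,\qquad\big((\rho_k^Nk^q)^p\,t^{-N}\big)^{1/\lambda}=k.\tag{7.2}$$

*Lower bound.* Fix $L\ge1$, depending only on the data, with $c_02^{-Nd/q}L^{\lambda/q}\ge1$.

Let $0<k<P$. By (7.2), there is $\rho<\min\{\rho_k,R\}$ with $M(\rho)>\rho_k^Nk^q$. If $16\sqrt NL\rho_k\ge R$, then $k\le CE$.

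Otherwise $K_{16L\rho_k}(x)\subset B_R(x)$. By (7.1), for all small $s>0$ the mean $\bar u$ over $K_{L\rho_k}(x)$ at time $s$ satisfies $\bar u^q\ge(2L)^{-N}k^q$. Hence

$$c_0\bar u^d(L\rho_k)^p\ge c_02^{-Nd/q}L^{\lambda/q}\,t\ge t-s .$$

Apply Theorem 3 and let $s\downarrow0$. This gives $u(x,t)\ge c_0L^{-p/d}k$.

In both cases $k\le C(u(x,t)+E)$. Letting $k\uparrow P$ proves the lower bound, and shows that $P<\infty$.

*Upper bound.* Let $k>\max\{P,E\}$, so that $\rho_k<R$. For $\rho=\rho_k$, the second entry in the minimum defining $P$ equals $k>P$. The first entry must therefore be at most $P$:

$$\big(M(\rho_k)^pt^{-N}\big)^{1/\lambda}\le P<k .$$

Apply (S) on $K_{\rho_k/(2\sqrt N)}(x)\times[s,t]$, and take the lower limit as $s\downarrow0$. By (7.1),

$$u(x,t)\le C\big(M(\rho_k)^pt^{-N}\big)^{1/\lambda}+C(t/\rho_k^p)^{1/d}\le Ck .$$

Now let $k\downarrow\max\{P,E\}$. ∎

**Proof of Corollary 5.** By Theorem 4 it suffices to study $P$. Part (a) holds because $P$ is monotone in $\mu$. In (b), the stated expression equals $P$.

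For the lower limit in (c), take $\rho=2|x|$ in the definition of $P$. As $|x|\to\infty$, the first entry of the minimum stays bounded away from zero, while the second is $(t/(2|x|)^p)^{1/d}$.

Suppose the tail condition holds. For $\rho\le|x|/2$ the first entry is $O(|x|^{-p/d})$, and for $\rho>|x|/2$ the second entry is. So $P(x,t)=O(|x|^{-p/d})$.

Conversely, suppose $P(x,t)\le D|x|^{-p/d}$ for large $|x|$. Choose $\nu\in(0,1/2)$ with $(t/\nu^p)^{1/d}>D$. Taking $\rho=\nu|x|$ gives

$$\mu(B_{\nu|x|}(x))=O(|x|^{-\lambda/d}).$$

Each dyadic annulus is covered by a bounded number of such balls. Summing over the annuli gives the tail condition. ∎

## 8. Sharpness

All examples concern the model equation $\partial_tu^q=\Delta_pu$. Put $p'=p/(p-1)$. For $b>0$, the Barenblatt solutions are

$$\mathcal B_b(x,t)=(\kappa_0t)^{1/d}\big(|x|^{p'}+b\,t^{p'q/\lambda}\big)^{-(p-1)/d},\qquad\kappa_0=\frac\lambda q\Big(\frac pd\Big)^{p-1}.$$

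**The minimum in (1.5).** As $b\downarrow0$, we have $\mathcal B_b(0,t)\to\infty$, while $\mathcal B_b(x,t)\uparrow(\kappa_0t/|x|^p)^{1/d}$ for $x\neq0$. So the second entry of the minimum is necessary and has the right size.

Since $pq/d>N$, the mass of $\mathcal B_b(\cdot,s)$ near the origin also tends to infinity. Taking $s\le t/2$ shows that the order of the bound (1.6) cannot be improved, however large $\bar u$ is.

**The constant $\Gamma$.** In the same example take $t_0=1$ and $|x_0|=\rho/2$. Then $\theta\le2^p\kappa_0$, but $\sup_{B_\rho(x_0)}\mathcal B_b(\cdot,1)/u_0\to\infty$. Hence Corollary 2 forces $\Gamma>2^{-p}\kappa_0^{-1}$. In particular, $\Gamma$ must blow up as $\lambda\downarrow0$ with $N$ and $p$ fixed.

**The last term in (1.5).** Let $\phi>0$ solve $-(|\phi'|^{p-2}\phi')'=\frac qd\phi^q$ on a small interval $(-2R_0,2R_0)$, with $\phi(0)=1$. Then

$$u(x,t)=\big((T-t)R_0^p/R^p\big)^{1/d}\,\phi(R_0x_1/R)$$

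is a solution in $B_{2R}\times(0,T]$. It satisfies $u(0,T)=0$ and $u(0,s)=R_0^{p/d}((T-s)/R^p)^{1/d}$. So this term is also necessary and has the right size.

**The exponent in $\bar u$.** If $q_1>q$, the $L^{q_1}(K_1)$ norm of $\mathcal B_1(\cdot,s)$ tends to infinity as $s\downarrow0$. Theorem 3 with $q_1$ in place of $q$ in the definition of $\bar u$ would then give $\mathcal B_1(0,t)\ge c_0t^{1/d}$ for all $t>0$, which is false.

**The range.** Let $p<N$ and $q\ge N(p-1)/(N-p)$. The functions $\min\{|x|^{-(N-p)/(p-1)},h\}$ are stationary supersolutions. They are uniformly bounded away from the origin, but their $L^q(K_1)$ norms tend to infinity with $h$. So Theorem 3 fails at and beyond the critical exponent. The optimality of (1.3) for the intrinsic Harnack inequality is shown in [BDGLS].
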